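\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\aut}[1]{\mathcal{#1}}
\newcommand{\struct}[1]{\mathfrak{#1}}
\newcommand{\cVD}{\mathcal{VD}}
\newcommand{\size}[1]{\Vert #1\Vert}
\DeclareMathOperator{\FC}{FC}
\DeclareMathOperator{\VD}{VD}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Poor}{Poor}

\title{Ordinal Bounds for Asynchronously Automatic Orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the ordinals presentable by deterministic two-tape automata with independently moving heads are exactly those below $\omega^{\omega^\omega}$. More generally, every linear ordering with such a presentation has $\FC$-rank below $\omega^\omega$, and every well-quasi-ordering with such a presentation has maximal order type below $\omega^{\omega^\omega}$. We also prove that one can decide from a presentation whether the ordering is a well-quasi-ordering and, in the linear case, whether it is scattered.
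\end{abstract}

\section{Introduction}

By a theorem of Delhomm\'e \cite{Del04}, synchronous finite automata on words present exactly the ordinals below $\omega^\omega$. Khoussainov, Rubin, and Stephan \cite{KRS05} proved that the linear orderings they present have finite $\FC$-rank, and that scatteredness and well-foundedness are decidable. For tree automata, the bounds are $\omega^{\omega^\omega}$ for ordinals \cite{Del04} and $\omega^\omega$ for $\FC$-ranks \cite{Hus12}. The other classical way to read a pair of words uses two heads which move independently. This model is due to Rabin and Scott \cite{RS59} and underlies asynchronously automatic groups \cite{ECH92}. Asynchronous presentations of structures go back to Khoussainov and Nerode \cite{KN95}. Which ordinals have such a presentation? The known proofs do not apply, because they cut both inputs at the same position and use closure under first-order definitions. We are not aware of an earlier result that excludes even one computable ordinal.

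We answer this question: the ordinals are those below $\omega^{\omega^\omega}$, and thus the same as for tree automata (Corollary~\ref{cor:ordinals}). If the automaton has $n$ states that read the second tape, then a linear ordering it presents has $\FC$-rank at most $\omega^n$ (Theorem~\ref{thm:linear}), and a well-quasi-ordering it presents has maximal order type below $\omega^{\omega^n}$ (Theorem~\ref{thm:wqo}). As in \cite{Del04,Hus12}, we cover sets by finitely many products and bound the rank of a product by a natural sum. The main new ingredient is that transitivity leaves only finitely many residual orderings, however far the heads drift apart (Theorem~\ref{thm:residuals}). Finally, we show that being a well-quasi-ordering, a well-ordering, or a scattered linear ordering is decidable (Theorem~\ref{thm:decide}). For synchronous automata, the first of these properties can be decided by means of the Ramsey quantifier (cf.~\cite{Rub08}).

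As in \cite{RS59,ECH92}, our two-tape automata are deterministic. For nondeterministic ones the bound on well-quasi-orderings is false (Remark~\ref{rem:nondet}), and we do not settle the case of linear orderings.

\section{Asynchronously Automatic Orderings}

We first fix the automaton model; variants of its definition are compared in \cite{Mon10}.

Let $\Sigma$ be a finite alphabet and $\$\notin\Sigma$. An \emph{asynchronous automaton} $\aut A=(Q_1,Q_2,\iota,\delta,F)$ has two disjoint, finite, non-empty sets of states with union $Q$, an initial state $\iota\in Q$, a transition function $\delta\colon Q\times(\Sigma\cup\{\$\})\to Q$, and a set $F\subseteq Q$ of accepting states. Its \emph{size} is $|Q_2|$. On input $(x,y)$, tape~1 holds $x\$$ and tape~2 holds $y\$$. In a state $q\in Q_i$, the automaton asks for the next symbol $a$ of tape~$i$, consumes it, and enters $\delta(q,a)$. If tape~$i$ is exhausted, it halts instead. The input is accepted if the automaton halts in $F$ with both tapes exhausted. We write $R_q$ for the set of pairs accepted when starting in $q$, and $R(\aut A)=R_\iota$ for the relation \emph{recognised} by $\aut A$.

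When describing automata, we allow internal steps that consume no input. They can be eliminated effectively as long as no infinite sequence of them occurs. Keeping a fixed word in the finite control, or running finite automata alongside the heads, gives the following.

\begin{lemma}\label{lem:closure}
Let $R=R(\aut A)$, let $s,u\in\Sigma^\star$, and let $X,Y\subseteq\Sigma^\star$ be regular. The languages $\{y\mid (s,y)\in R\}$ and $\{x\mid(x,s)\in R\}$ are regular, and one can compute asynchronous automata for $R\cap(X\times Y)$ and $\{(x,y)\mid(ux,uy)\in R\}$.
\end{lemma}

\begin{theorem}[Bird \cite{Bir73}, see also \cite{HK91}]\label{thm:bird}
It is decidable whether two asynchronous automata recognise the same relation.
\end{theorem}

\begin{definition}
An \emph{asynchronous presentation} is a pair $(L,\aut A)$ such that $L\subseteq\Sigma^\star$ is regular and the restriction $\leq$ of $R(\aut A)$ to $L$ is reflexive and transitive. Its \emph{size} is that of $\aut A$. Let $x\sim y$ mean $x\leq y\leq x$. The pair \emph{presents} every ordering isomorphic to $L/{\sim}$, and such orderings are called \emph{asynchronously automatic}.
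\end{definition}

\noindent An element may thus have several names. Order-theoretic statements about a set $X\subseteq L$ always refer to $X/{\sim}$, and $x<y$ means $x\leq y$ and $y\not\leq x$.

\begin{example}\label{ex:subword}
Every ordering with a synchronous presentation is asynchronously automatic, since the heads can move in turns. The subword ordering over $d$ letters has a presentation of size $d+1$. The automaton reads a letter from tape~1, advances on tape~2 until it finds that letter, and repeats. One further state reads the rest of tape~2 once tape~1 is exhausted.
\end{example}

\section{A Decomposition Technique}

From now on, we fix an asynchronous presentation $(L,\aut A)$ of size $n$ and put $N=n!$. This section splits $L$ into products of submonoids and describes how the words in such a product compare with a given word.

\subsection{Residuals}

The \emph{residual} of $u\in\Sigma^\star$ consists of the language $L_u=\{x\mid ux\in L\}$ and the relation $\{(x,y)\in L_u^2\mid ux\leq uy\}$. We write $u\approx u'$ if $u$ and $u'$ have the same residual. This is a right congruence, and $u\approx u'$ implies
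\begin{equation}\label{eq:invariance}
 ux\leq uy\iff u'x\leq u'y\qquad\text{for all $x,y\in L_u=L_{u'}$.}
\end{equation}

\begin{theorem}\label{thm:residuals}
The relation $\approx$ has finite index.
\end{theorem}

\begin{proof}
Run $\aut A$ with $u$ on both tapes until it first asks for a symbol beyond the end of $u$, say in state $q$. Suppose $q\in Q_1$. Then $\aut A$ has consumed $u$ from tape~1 and a prefix $u^-$ of $u$ from tape~2. Hence, $(ux,u^-w)\in R(\aut A)$ if, and only if, $(x,w)\in R_q$. We claim that for $x,y\in L_u$,
\[
 ux\leq uy\iff\text{every $w\in L_{u^-}$ with $(y,w)\in R_q$ satisfies $(x,w)\in R_q$.}
\]
The right-hand side says that $uy\leq u^-w$ implies $ux\leq u^-w$. By transitivity, it follows from the left-hand side. For the converse, choose $w$ with $u^-w=uy$ and use reflexivity.

If $q\in Q_2$, let $u^-$ be the prefix consumed from tape~1. The same argument shows that $ux\leq uy$ holds precisely if every $w\in L_{u^-}$ with $(w,x)\in R_q$ satisfies $(w,y)\in R_q$. In both cases, the residual of $u$ is determined by the triple $(q,L_u,L_{u^-})$. As $L$ is regular, there are finitely many such triples.
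\end{proof}

\noindent A word $e$ is a \emph{loop at $u$} if $ue\approx u$. The loops at $u$ form a regular submonoid of $\Sigma^\star$ which depends only on the $\approx$-class of $u$.

\subsection{Rich Words and Forks}

For $q\in Q_2$ and $w\in\Sigma^\star$, let $q\cdot w$ be the state to which $\delta$ leads from $q$ on $w$, provided that all states on the way, including the last one, lie in $Q_2$. Otherwise, $q\cdot w$ is undefined. Thus, $q\cdot w$ is defined if $\aut A$ reads $w$ from tape~2 without turning to tape~1. The \emph{type} of $w$ is the partial map $q\mapsto q\cdot w$ on $Q_2$. Taking types is a morphism into a finite monoid. Let $\im(w)$ be the image of the type of $w$ and $\size w=|\im(w)|$. Then
\[
 \im(ww')=\im(w)\cdot w'\subseteq\im(w')
 \qquad\text{and}\qquad
 \size{ww'}\leq\min\{\size w,\size{w'}\}\,.
\]
If $\size{kk}=\size k$, then $k$ permutes $\im(k)$. In this case, every product of $N$ words of the same type as $k$ fixes $\im(k)$ pointwise. For arbitrary $w$, the sets $\im(w^i)$ with $i\geq n$ coincide, and so the type of $w^N$ is idempotent.

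\begin{definition}
Let $t\geq1$. A word $k$ is \emph{$t$-rich} if $k=w_1\dotsm w_t$ for some words with $\size{w_1}=\dotsb=\size{w_t}=\size{kk}$.
\end{definition}

\noindent Such a word satisfies $\size{kk}=\size k$. It is $t'$-rich for $1\leq t'\leq t$, and its positive powers are $t$-rich as well. Moreover, every product of at least $t$ words of the same idempotent type is $t$-rich.

\begin{lemma}\label{lem:pump}
Let $s,u,v\in\Sigma^\star$, let $k$ be $(|s|+2)$-rich, and let $z$ be a word which fixes $\im(k)$ pointwise. Then
\[
 (s,ukv)\in R(\aut A)\iff(s,ukzv)\in R(\aut A)\,.
\]
\end{lemma}

\begin{proof}
Write $k=w_1\dotsm w_t$ as in the definition, with $t=|s|+2$. The two runs agree until $\aut A$ asks for the symbol after $uk$ on tape~2. If it halts earlier, both inputs are rejected. Otherwise, let $q_i\in Q_2$ be the state in which it asks for the symbol after $uw_1\dotsm w_i$, for $0\leq i\leq t$. Whenever $q_{i-1}\cdot w_i$ is undefined, a symbol of tape~1 is consumed between the two corresponding moments. This tape holds only $t-1$ symbols. Hence, $q_i=q_{i-1}\cdot w_i\in\im(w_i)$ for some $i\geq1$.

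Let $w=w_{i+1}\dotsm w_t$. We have $\size k\leq\size{w_iw}\leq\size{w_i}=\size k$. Therefore, $w$ is defined on all of $\im(w_i)$, and $\im(w_iw)=\im(k)$. It follows that $q_t=q_i\cdot w\in\im(k)$. The second run now reads $z$ without turning to tape~1 and returns to $q_t$. From there on, the runs agree again.
\end{proof}

\begin{definition}
A \emph{fork} in a set $X\subseteq L$ is a tuple $(s,u,v,k,k')$ such that $s\in L$, the words $k$ and $k'$ are $(|s|+2)$-rich loops at $u$ of the same type, $u\{k,k'\}^\star v\subseteq X$, and
\[
 s\not\leq ukv\qquad\text{but}\qquad s\leq uk'v\,.
\]
\end{definition}

\noindent Recall that a sequence $(x_i)_{i\in\mathbb N}$ is \emph{bad} if $x_i\not\leq x_j$ for all $i<j$, and that a linear ordering is \emph{scattered} if it contains no copy of the rationals.

\begin{lemma}\label{lem:fork}
Suppose there is a fork in $X\subseteq L$.
\begin{enumerate}
\item There is a fork in $X$ whose two loops have idempotent type.
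\item $X$ contains a bad sequence.
\item If $X$ is linearly ordered, then it is not scattered.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(s,u,v,k,k')$ be a fork in $X$, and put $e=k^N$, $f=(k')^N$, and $M=\{e,f\}^\star$. For $w\in M$ we can write $ewk=kz$ and $fwk=k'z'$, where $z$ and $z'$ are products of words from $\{k,k'\}$ whose number of factors is a multiple of $N$. They fix $\im(k)=\im(k')$ pointwise. By Lemma~\ref{lem:pump},
\[
 s\not\leq u\,ew\,kv\qquad\text{and}\qquad s\leq u\,fw\,kv\qquad\text{for all $w\in M$.}
\]
Taking $w=\varepsilon$ shows that $(s,u,kv,e,f)$ is a fork, which proves~(1). Since $M$ consists of loops at $u$, transitivity and Eq.~\eqref{eq:invariance} yield
\begin{equation}\label{eq:lex}
 u\,w_0fw_1\,kv\not\leq u\,w_0ew_2\,kv\qquad\text{for all $w_0,w_1,w_2\in M$.}
\end{equation}
Hence, the sequence $(ue^ifkv)_{i\in\mathbb N}$ is bad. For~(3), let $h$ be the morphism with $h(0)=e$ and $h(1)=f$. The language $\{00,11\}^\star01$ is prefix-free, and its lexicographic ordering is isomorphic to the rationals. By Eq.~\eqref{eq:lex}, the map $x\mapsto uh(x)kv$ embeds it into $X$.
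\end{proof}

\subsection{Boxes and the Decomposition Theorem}

\begin{definition}
A \emph{box} is an expression $P=u_0K_1u_1\dotsm K_mu_m$ with $m\geq0$ such that $u_0\dotsm u_m\in L$ and each $K_i$ is a regular submonoid of $\Sigma^\star$ consisting of loops at $u_0\dotsm u_{i-1}$.
\end{definition}

\noindent For $\bar k\in K_1\times\dotsb\times K_m$ we put $P(\bar k)=u_0k_1u_1\dotsm k_mu_m$, and we also write $P$ for the set of all these words. Induction on $i$ shows
\begin{equation}\label{eq:prefix}
 u_0k_1u_1\dotsm k_iu_i\approx u_0u_1\dotsm u_i\,.
\end{equation}
In particular, $P\subseteq L$. For a submonoid $K$, let $r(K)=\min\{\size k\mid k\in K\}$. The \emph{weights} of $K$ and $P$ are
\[
 \wt(K)=\begin{cases}\omega^{n-r(K)-1}&\text{if $r(K)<n$,}\\0&\text{if $r(K)=n$,}\end{cases}
 \qquad
 \wt(P)=\wt(K_1)\oplus\dotsb\oplus\wt(K_m)\,,
\]
where $\oplus$ is the natural sum of ordinals. Notice that $\wt(P)<\omega^n$.

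The \emph{type} of a tuple $\bar k$ is the tuple of the types of its components. We call $\bar k$ \emph{$t$-rich} if each $k_i$ is a product of $t$ words $w$ with $\size w\leq r(K_i)$. Since $\size{k_ik_i}\geq r(K_i)$, each $k_i$ is then a $t$-rich word. A $t$-rich tuple is also $t'$-rich for $1\leq t'\leq t$. Finally, let
\[
 \Poor_t(P)=\{P(\bar k)\mid\text{$\bar k$ is not $t$-rich}\}\,.
\]
Both ordinal bounds rest on the following theorem, which is proved in Section~\ref{sec:decomposition}.

\begin{theorem}\label{thm:decomposition}
Every regular subset of $L$ is a finite union of boxes. Moreover, every box $P$ has the following properties.
\begin{enumerate}
\item For each $t\geq1$, the set $\Poor_t(P)$ is a finite union of boxes of weight less than $\wt(P)$. In particular, it is empty if $\wt(P)=0$.
\item Suppose there is no fork in $P$. If $s\in L$ and $\bar k,\bar k'$ are $(|s|+2)$-rich tuples of the same type, then $s\leq P(\bar k)$ if, and only if, $s\leq P(\bar k')$.
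\end{enumerate}
\end{theorem}

\subsection{Proof of the Decomposition Theorem}\label{sec:decomposition}

\begin{lemma}\label{lem:products}
Let $u\in\Sigma^\star$. Every regular language $Z$ is a finite union of products $v_0J_1v_1\dotsm J_\ell v_\ell$ in which each $J_j$ is a regular submonoid consisting of loops at $uv_0\dotsm v_{j-1}$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:residuals}, $Z$ is accepted by a deterministic finite automaton whose state after reading $w$ determines the $\approx$-class of $uw$. For a state $p$, let $C_p$ be the set of words leading from $p$ to $p$. Cut an accepting run at its last visit to the initial state, take the next transition, cut at the last visit to the state so reached, and so on. This shows that $Z$ is the union of the products $C_{p_0}a_1C_{p_1}\dotsm a_\ell C_{p_\ell}$, taken over all simple paths $p_0\xrightarrow{a_1}\dotsb\xrightarrow{a_\ell}p_\ell$ from the initial state to an accepting state. These products have the required form.
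\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decomposition}]
The first assertion is Lemma~\ref{lem:products} with $u=\varepsilon$. Let $P=u_0K_1u_1\dotsm K_mu_m$ be a box.

For~(1), consider the regular languages
\[
 G_i=\{w\in\Sigma^\star\mid\size w\leq r(K_i)\}\qquad\text{and}\qquad Z_i=K_i\setminus G_i^t\,.
\]
The set $\Poor_t(P)$ is the union over all $i$ of the products obtained from $P$ by replacing $K_i$ with $Z_i$. If $r(K_i)=n$, then $Z_i$ is empty. Otherwise, apply Lemma~\ref{lem:products} to $Z_i$ with $u=u_0\dotsm u_{i-1}$, and let $v_0J_1v_1\dotsm J_\ell v_\ell$ be one of the resulting products. Since $v_0\dotsm v_\ell\in K_i$ is a loop at $u$, substituting this product for $K_i$ in $P$ gives a box.

No $J_j$ contains a word $e\in G_i$. Indeed, $Z_i$ would then contain a word with the factor $e^t$, and every such word lies in $G_i^t$. Thus, $r(J_j)>r(K_i)$ for all $j$, and therefore
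\[
 \wt(J_1)\oplus\dotsb\oplus\wt(J_\ell)<\omega^{n-r(K_i)-1}=\wt(K_i)\,.
\]
As $\oplus$ is strictly monotonic, the new box has smaller weight than $P$.

For~(2), we pass from $\bar k$ to $\bar k'$ by changing one component at a time. All intermediate tuples are $(|s|+2)$-rich and have the same type, so we may assume that $\bar k$ and $\bar k'$ differ only in component $i$. Write $P(\bar k)=uk_iv$ and $P(\bar k')=uk_i'v$ accordingly. By Eq.~\eqref{eq:prefix}, $k_i$ and $k_i'$ are loops at $u$, and $u\{k_i,k_i'\}^\star v\subseteq P$. If exactly one of $s\leq uk_iv$ and $s\leq uk_i'v$ held, we would have a fork in $P$.
\end{proof}

\section{Asynchronously Automatic Linear Orderings}

In this section, we assume that $L$ is linearly ordered. We show that a box without forks is scattered and that its weight bounds its rank.

\subsection{The $\FC$-rank and the $\VD_*$-rank}

The finite condensation of a linear ordering identifies any two points with only finitely many points between them. Iterate this operation transfinitely, taking the union of the identifications at limit stages. The \emph{$\FC$-rank} $\FC(\struct A)$ of $\struct A$ is the first stage from which nothing changes any more (cf.~\cite{Ros82}). For example, $\FC(\omega^\alpha)=\alpha$.

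\begin{theorem}\label{thm:linear}
If a linear ordering $\struct A$ has an asynchronous presentation of size $n$, then
\[
 \FC(\struct A)\leq\omega^n<\omega^\omega\,.
\]
\end{theorem}

\noindent The proof uses a related rank. Let $\cVD_0$ consist of the orderings with at most one element. For $\alpha>0$, let $\cVD_\alpha$ consist of all sums, indexed by an interval of $\mathbb Z$, of orderings from $\bigcup_{\beta<\alpha}\cVD_\beta$. By Hausdorff's theorem, a countable linear ordering is scattered precisely if it belongs to some $\cVD_\alpha$ \cite{Ros82}. Its \emph{$\VD_*$-rank} is then the least $\alpha$ such that it is a finite sum of members of $\cVD_\alpha$. This rank does not increase when passing to subsets. We need two further facts. The second is derived in \cite[Section~4.4]{Hus12} from an argument in \cite{KRS05}.

\begin{proposition}[Khoussainov, Rubin, Stephan \cite{KRS05}]\label{prop:union}
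If a countable linear ordering is the union of finitely many scattered subsets, then it is scattered, and its $\VD_*$-rank is the maximum of their $\VD_*$-ranks.
\end{proposition}

\begin{lemma}[Huschenbett \cite{Hus12}]\label{lem:interval}
If $\struct A$ is a countable linear ordering and $\alpha<\FC(\struct A)$, then $\struct A$ has a scattered closed interval of $\VD_*$-rank $\alpha$.
\end{lemma}

\subsection{The Rank of a Box}

\begin{proposition}\label{prop:boxrank}
If there is no fork in a box $P$, then $P$ is scattered and $\VD_*(P)\leq\wt(P)$.
\end{proposition}

\begin{proof}
We use induction on $\gamma=\wt(P)$. For $s\in P$, let $\Theta(s)$ be the set of types of those $(|s|+2)$-rich tuples $\bar k$ which satisfy $s\leq P(\bar k)$. There are finitely many types, so $\Theta$ takes finitely many values. By Proposition~\ref{prop:union}, it suffices to show $Y\in\cVD_\gamma$ for every non-empty set $Y\subseteq P$ on which $\Theta$ is constant.

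Let $s<s'$ be elements of $Y$, put $t=\max\{|s|,|s'|\}+2$, and let $\bar k$ be a $t$-rich tuple of type $\theta$. Theorem~\ref{thm:decomposition}~(2) gives
\[
 s\leq P(\bar k)\iff\theta\in\Theta(s)\iff\theta\in\Theta(s')\iff s'\leq P(\bar k)\,.
\]
Consequently,
\begin{equation}\label{eq:interval}
 \{y\in Y\mid s\leq y<s'\}\subseteq\Poor_t(P)\,.
\end{equation}

\paragraph{Base case.} If $\gamma=0$, the right-hand side of Eq.~\eqref{eq:interval} is empty, while the left-hand side contains $s$. Hence, there are no $s<s'$ in $Y$, and $Y\in\cVD_0$.

\paragraph{Inductive step.} Let $\gamma>0$. By Theorem~\ref{thm:decomposition}~(1), $\Poor_t(P)$ is a finite union of boxes of weight less than $\gamma$. They are subsets of $P$ and thus contain no fork. By induction and Proposition~\ref{prop:union}, every half-open interval of $Y$ as in Eq.~\eqref{eq:interval} is a finite sum of members of $\bigcup_{\beta<\gamma}\cVD_\beta$.

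Choose a strictly increasing family $(s_i)$ in $Y$ which is indexed by an interval of $\mathbb Z$ and is both coinitial and cofinal. Then $Y$ is the sum of its intervals $[s_i,s_{i+1})$, possibly followed by a greatest element. It follows that $Y\in\cVD_\gamma$.
\end{proof}

\begin{corollary}\label{cor:scattered}
A regular set $X\subseteq L$ is scattered if, and only if, there is no fork in $X$. In this case, $\VD_*(X)<\omega^n$.
\end{corollary}

\begin{proof}
A scattered set contains no fork by Lemma~\ref{lem:fork}. Conversely, a regular set without forks is a finite union of boxes without forks, each of weight less than $\omega^n$. Apply Propositions~\ref{prop:boxrank} and~\ref{prop:union}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Suppose $\FC(\struct A)>\omega^n$. By Lemma~\ref{lem:interval}, there are $s,s'\in L$ such that $X=\{x\in L\mid s\leq x\leq s'\}$ is scattered and $\VD_*(X)=\omega^n$. Since $X$ is regular by Lemma~\ref{lem:closure}, this contradicts Corollary~\ref{cor:scattered}.
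\end{proof}

\section{Well-Quasi-Orderings and Ordinals}

We now drop the assumption that $L$ is linearly ordered. After bounding the maximal order type of $L$, we give matching examples and characterise the asynchronously automatic ordinals.

\subsection{The Maximal Order Type}

A \emph{well-quasi-ordering} (\emph{wqo}) is a quasi-ordering without bad sequences. The \emph{maximal order type} $o(X)$ of a wqo $X$ is the supremum of the order types of the linear extensions of $X/{\sim}$. For a well-ordering, it is just the order type.

\begin{theorem}\label{thm:wqo}
The ordering $L$ is a wqo if, and only if, it satisfies the following condition.
\begin{itemize}
\item[\textup{(W)}] Whenever $uv\in L$ and $e$ is a loop at $u$, there is a $j\geq1$ with $uv\leq ue^jv$.
\end{itemize}
In this case, $o(L)<\omega^{\omega^n}$.
\end{theorem}

\noindent Condition~(W) is a weak form of the subword property of termination orderings on strings (cf.~\cite{MS97}). We use the following standard facts.

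\begin{proposition}[de Jongh, Parikh \cite{JP77}; K\v r\'\i\v z, Thomas \cite{KT90}]\label{prop:mot}
Let $X$ and $Y$ be subsets of a quasi-ordering.
\begin{enumerate}
\item If $X$ and $Y$ are wqos and $Z\subseteq X\cup Y$, then $Z$ is a wqo and $o(Z)\leq o(X)\oplus o(Y)$.
\item If $X_x=\{y\in X\mid x\not\leq y\}$ is a wqo for every $x\in X$, then $X$ is a wqo and $o(X)=\sup_{x\in X}\bigl(o(X_x)+1\bigr)$.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{lem:dominate}
Assume \textup{(W)}. Let $P$ be a box, $x=P(\bar k)$, and $\bar k'$ an $(|x|+2)$-rich tuple of the same type as $\bar k$. Then $x\leq P(\bar k')$.
\end{lemma}

\begin{proof}
Let $P=u_0K_1u_1\dotsm K_mu_m$ and fix $i\in\{1,\dotsc,m\}$. Write $x=uk_iv$ with $u=u_0k_1\dotsm k_{i-1}u_{i-1}$. Applying (W) to the loop $(k_i')^N$ at $u$, we obtain a $j\geq1$ with
\[
 x\leq u(k_i')^{Nj}k_iv=uk_i'zv\,,\qquad\text{where $z=(k_i')^{Nj-1}k_i$.}
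\]
As $k_i$ and $k_i'$ have the same type, $z$ fixes $\im(k_i')$ pointwise. Lemma~\ref{lem:pump} yields $uk_iv\leq uk_i'v$. By Eqs.~\eqref{eq:prefix} and~\eqref{eq:invariance}, we may replace $u$ on both sides with $u_0k_1'\dotsm k_{i-1}'u_{i-1}$. This gives
\[
 P(k_1',\dotsc,k_{i-1}',k_i,k_{i+1},\dotsc,k_m)\leq P(k_1',\dotsc,k_{i-1}',k_i',k_{i+1},\dotsc,k_m)\,.
\]
The claim follows by chaining these $m$ inequalities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wqo}]
If $L$ is a wqo, the sequence $(ue^iv)_{i\in\mathbb N}$ is not bad. Thus, $ue^iv\leq ue^{i+j}v$ for some $i\geq0$ and $j\geq1$, and Eq.~\eqref{eq:invariance} gives $uv\leq ue^jv$.

Conversely, assume (W). We show by induction on $\gamma=\wt(P)$ that every box $P$ is a wqo with $o(P)<\omega^{\gamma+1}$. Fix a type $\theta$, let $X$ be the set of all $P(\bar k)$ with $\bar k$ of type $\theta$, and let $x\in X$. By Lemma~\ref{lem:dominate},
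\[
 \{y\in X\mid x\not\leq y\}\subseteq\Poor_{|x|+2}(P)\,.
\]
The right-hand side is a finite, possibly empty, union of boxes of weight less than $\gamma$. By induction, each of them is a wqo of maximal order type less than $\omega^\gamma$. The ordinals below $\omega^\gamma$ are closed under $\oplus$, so the left-hand side is such a wqo as well. Proposition~\ref{prop:mot}~(2) shows that $X$ is a wqo with $o(X)\leq\omega^\gamma$. Since there are finitely many types, $P$ is a wqo with $o(P)<\omega^{\gamma+1}$.

Finally, $L$ is a finite union of boxes of weight less than $\omega^n$. Hence, it is a wqo with $o(L)<\omega^{\omega^n}$.
\end{proof}

\subsection{Asynchronously Automatic Ordinals}

The lower bound comes from the wreath product orderings, which are well known in string rewriting \cite{Sim94}. We include the construction for completeness.

\begin{lemma}\label{lem:wreath}
For every $d\geq1$, the ordinal $\omega^{\omega^{d-1}}$ has an asynchronous presentation of size $2d+2$.
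\end{lemma}

\begin{proof}
We order the sets $W_j=\{1,\dotsc,j\}^\star$ by induction, starting from $W_0=\{\varepsilon\}$. Each word in $W_j$ has a unique factorisation $x_0\,j\,x_1\dotsm j\,x_m$ into \emph{blocks} $x_i\in W_{j-1}$. We compare two words first by their number of blocks. If these numbers agree, the last pair of different blocks decides. Then $W_1$ has order type $\omega$. If $W_j$ has order type $\alpha\geq\omega$, then $W_{j+1}$ has order type $\sum_{m\geq1}\alpha^m=\alpha^\omega$. Thus, $W_d$ has order type $\omega^{\omega^{d-1}}$.

Identify $\$$ with $d+1$. The automaton keeps a flag, initially set to ``$\leq$'', and compares the current symbols $a$ of tape~1 and $b$ of tape~2.
\begin{itemize}
\item If $a=b\neq\$$, it advances on both tapes.
\item If $a<b$, it advances on tape~1 and sets the flag to ``$>$''.
\item If $a>b$, it advances on tape~2 and sets the flag to ``$\leq$''.
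\item If $a=b=\$$, it accepts precisely if the flag is ``$\leq$''.
\end{itemize}
The states that read tape~2 need to store only $a$ and the flag, so $2d+2$ of them suffice.

Suppose the heads are at the beginning of words $x,y\in W_j$, each followed by a symbol greater than $j$. We claim that the automaton reaches a moment at which the heads are on these two symbols. At this moment, the flag is unchanged if $x=y$, and otherwise it shows how $x$ compares with $y$. This is trivial for $j=0$. For $j>0$, the induction hypothesis shows that the blocks are processed in pairs, and each pair of different blocks overwrites the flag with its result. If one word has more blocks, the other head then waits on a symbol greater than $j$. The remaining letters are consumed meanwhile and set the flag correctly. This proves the claim, and the case $j=d$ proves the lemma.
\end{proof}

\begin{corollary}\label{cor:ordinals}
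An ordinal $\alpha$ is asynchronously automatic if, and only if,
\[
 \alpha<\omega^{\omega^\omega}\,.
\]
\end{corollary}

\begin{proof}
The condition is necessary by Theorem~\ref{thm:wqo}. If it holds, then $\alpha$ is isomorphic to the set of words below some word in some $W_d$. This set is regular by Lemma~\ref{lem:closure}.
\end{proof}

\begin{remark}
Since $\FC(\omega^\alpha)=\alpha$, every $\alpha<\omega^\omega$ is the $\FC$-rank of an asynchronously automatic linear ordering. By Lemma~\ref{lem:wreath}, the exponent $n$ in Theorem~\ref{thm:linear} is optimal up to a constant factor. The subword ordering over $d$ letters has maximal order type $\omega^{\omega^{d-1}}$ \cite{JP77}. By Example~\ref{ex:subword}, the exponent $n$ in Theorem~\ref{thm:wqo} is therefore optimal up to an additive constant.
\end{remark}

\begin{remark}\label{rem:nondet}
The embedding ordering on finite sequences of natural numbers is a wqo of maximal order type $\omega^{\omega^\omega}$ \cite{Sch79}. With the numbers written in unary, a nondeterministic two-tape automaton recognises it by guessing which entries to skip. By Theorem~\ref{thm:wqo}, no encoding makes it asynchronously automatic.
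\end{remark}

\section{Decision Problems}

Whether two asynchronous automata accept a common pair is undecidable, as one sees by applying Post's correspondence problem to the graphs of two morphisms. The algorithms for synchronous presentations evaluate logical formulae and thus do not carry over. We use equivalence tests instead. The input is always assumed to be an asynchronous presentation; the algorithms do not verify this.

\begin{theorem}\label{thm:decide}
Given an asynchronous presentation, one can decide whether it presents a wqo. Given an asynchronous presentation of a linear ordering, one can decide whether this ordering is scattered and whether it is a well-ordering.
\end{theorem}

\subsection{Residuals and Limits}

\begin{lemma}\label{lem:reflexive}
Let $X$ be a regular language and $S\subseteq X^2$ a transitive relation given by an asynchronous automaton. One can decide whether $S$ is reflexive on $X$. If it is, one can compute the finite automaton of its residuals.
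\end{lemma}

\begin{proof}
Define residuals for $(X,S)$ as we did for $(L,\leq)$. By Lemma~\ref{lem:closure} and Theorem~\ref{thm:bird}, we can decide whether two words have the same residual. We run two searches in parallel. The first looks for an $x\in X$ with $(x,x)\notin S$. The second looks for a finite set $U$ of words containing $\varepsilon$ such that every word in $U\Sigma$ has the same residual as some word in $U$.

If $S$ is not reflexive, the first search succeeds. If $S$ is reflexive, the second succeeds by Theorem~\ref{thm:residuals}. A set $U$ found by the second search represents all residuals and yields their automaton. The residual of $x$ determines whether $x\in X$ and whether $(x,x)\in S$. Hence, $S$ is reflexive precisely if $(x,x)\in S$ for all $x\in U\cap X$.
\end{proof}

\noindent In particular, we can compute the $\approx$-classes. For each class $c$ and each idempotent type $\tau$, we can then compute the regular set $K_{c,\tau}$ of those loops at the words of $c$ which have type $\tau$. We call $(c,\tau)$ \emph{admissible} if this set is non-empty, and in that case we fix a word $E_{c,\tau}\in K_{c,\tau}$.

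Let $E$ be a word of idempotent type. By Lemma~\ref{lem:pump}, the truth value of $(s,wE^jv)\in R(\aut A)$ is the same for all $j\geq|s|+2$. When the words involved lie in $L$, we write $s\leq wE^\infty v$ if this value is true.

An asynchronous automaton can simulate $\aut A$ with $E^\infty$ inserted on tape~2 as follows. At the point of insertion, it supplies copies of $E$ from its finite control. It stops after the first copy that begins in a state $q$ with $q\cdot E$ defined. Further copies would change nothing, because $E$ fixes $q\cdot E$. During each earlier copy, $\aut A$ consumes a symbol of tape~1 or halts. Thus, there is no infinite sequence of internal steps.

\begin{lemma}\label{lem:decidefork}
One can decide whether there is a fork in $L$.
\end{lemma}

\begin{proof}
For an admissible pair $(c,\tau)$ and $E=E_{c,\tau}$, consider the statement
\begin{equation}\label{eq:test}
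 s\leq ukE^\infty v\iff s\leq uE^\infty v
 \qquad\text{for all $s\in L$, $u\in c$, $k\in K_{c,\tau}$, $v\in L_u$.}
\end{equation}
Let $\#$ be a new letter. Each side of Eq.~\eqref{eq:test} defines a set of pairs $(s,u\#k\#v)$, where the conditions on $s$, $u$, $k$, and $v$ are regular. We can construct asynchronous automata for both sets. They simulate $\aut A$, ignore the first $\#$, and insert $E^\infty$ at the second. The automaton for the right-hand side also skips $k$. By Theorem~\ref{thm:bird}, Eq.~\eqref{eq:test} is decidable. It remains to show that there is a fork if, and only if, Eq.~\eqref{eq:test} fails for some admissible pair.

Suppose it fails for $s,u,k,v$, and let $j=|s|+2$. The words $kE^j$ and $E^j$ are $j$-rich loops at $u$ of type $\tau$. In one order or the other, they form a fork together with $s$, $u$, and $v$.

Conversely, let $(s,u,v,k,k')$ be a fork. By Lemma~\ref{lem:fork}~(1), we may assume that the type $\tau$ of $k$ and $k'$ is idempotent. Let $c$ be the class of $u$ and $E=E_{c,\tau}$. As $E$ fixes $\im(k)=\im(k')$ pointwise, Lemma~\ref{lem:pump} gives $s\not\leq ukE^\infty v$ and $s\leq uk'E^\infty v$. Hence, Eq.~\eqref{eq:test} fails for $k$ or for $k'$.
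\end{proof}

\subsection{Proof of the Decidability Result}

\begin{proof}[Proof of Theorem~\ref{thm:decide}]
For linear orderings, scatteredness is decidable by Corollary~\ref{cor:scattered} and Lemma~\ref{lem:decidefork}. A linear ordering is a well-ordering precisely if it is a wqo. It therefore remains to decide whether $L$ is a wqo.

For an admissible pair $(c,\tau)$, choose $u\in c$, put $E=E_{c,\tau}$, and let
\[
 S_{c,\tau}=\{(v,v')\in L_u^2\mid uv\leq uE^\infty v'\}\,.
\]
By Eq.~\eqref{eq:invariance}, this relation does not depend on the choice of $u$. The simulation above yields an asynchronous automaton for it. We check that it is transitive. If it contains $(v,v')$ and $(v',v'')$, then $uv\leq uE^jv'$ and $uv'\leq uE^jv''$ for all large $j$. Eq.~\eqref{eq:invariance} turns the second inequality into $uE^jv'\leq uE^{2j}v''$, and so $uv\leq uE^\infty v''$. By Lemma~\ref{lem:reflexive}, we can thus decide whether $S_{c,\tau}$ is reflexive on $L_u$. In view of Lemma~\ref{lem:decidefork}, it suffices to prove that $L$ is a wqo if, and only if, there is no fork in $L$ and all the relations $S_{c,\tau}$ are reflexive.

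Let $L$ be a wqo. There is no fork by Lemma~\ref{lem:fork}~(2). For $u$ and $E$ as above and $v\in L_u$, condition~(W) gives a $j\geq1$ with $uv\leq uE^jv$. By Eq.~\eqref{eq:invariance} and transitivity, $uv\leq uE^{ij}v$ for all $i$. Hence, $(v,v)\in S_{c,\tau}$.

Conversely, suppose there is no fork and all $S_{c,\tau}$ are reflexive. We verify~(W). Let $uv\in L$ and let $e$ be a loop at $u$. Let $c$ be the class of $u$ and $\tau$ the idempotent type of $e^N$. Put $E=E_{c,\tau}$ and $j=|uv|+2$. Reflexivity of $S_{c,\tau}$ gives $uv\leq uE^jv$. Both $E^j$ and $e^{Nj}$ are $j$-rich loops at $u$ of type $\tau$. Since $(uv,u,v,e^{Nj},E^j)$ is not a fork, we conclude that $uv\leq ue^{Nj}v$. By Theorem~\ref{thm:wqo}, $L$ is a wqo.
\end{proof}

\end{document}
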